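\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\fp}{\mathrm{f.p.}\!\!\int}

\begin{document}

\begin{center}
\Large{\bf Null Cosmic Strings in the Strong Field of a Kerr Black Hole: Exact Optics, Caustics and Recoil}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scattering of a test null string by a Kerr black hole is treated without the weak field approximation. The optical scalar $Z$ and the energy $\mu$ per unit length are expressed through elliptic integrals, for any shape of the string and any size and direction of the spin. An inequality for these integrals shows that caustics cannot be avoided. A planar incoming string with straight ends is either partly captured or develops a caustic, and a planar loop passing to one side of the hole develops at least two. For a string which misses capture by a distance $d$, the number of caustics is at least $\gamma^{-1}\ln(M/d)-O(1)$, where $\gamma$ is the Lyapunov exponent of the photon orbit. All three bounds are attained at zero spin. Near the capture threshold the recoil of a Schwarzschild black hole has a singularity with the complex exponent $\frac12- i$, whose amplitudes are found in closed form.
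\end{abstract}

\section{Introduction}

A null string is a one-parameter family of light rays whose connecting vector is orthogonal to the rays \cite{Schild}. A straight cosmic string of this kind acts on matter through a holonomy, a null rotation fixed by its energy $\mu$ per unit length \cite{F17}. The expansion $\theta$ and the rotation $\kappa$ of a string segment form the scalar $Z=\theta+i\kappa$, and in vacuum
\begin{equation}\label{opt}
\partial_\lambda Z+Z^2=-\Psi_0~,\qquad \partial_\lambda\mu+\theta\mu=0~,
\end{equation}
where $\lambda$ is an affine parameter \cite{F21,DFT}. The Weyl component $\Psi_0$ is taken in a frame attached to the string, so it is not known until the motion is known. Poles of $Z$ are the caustics of the string, and $\mu$ diverges there.

Davydov, Fursaev and Tainov \cite{DFT} solved the scattering of a null string by a black hole to first order in the mass $M$ and the angular momentum $J$. They related incoming and outgoing optical data, showed that the recoil and the spin rotation of the hole agree with the holonomy, and exhibited a caustic for a straight string at $J=0$. Later work addressed the radiation produced in weak encounters \cite{FDPT}. In strong fields, trajectories of null strings have been found for symmetric configurations \cite{Kar,PP}, and near-critical scattering of tensile strings has been computed numerically \cite{SF}.

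Related results exist for bundles of light. Geodesic deviation can be obtained by differentiating a complete integral of the Hamilton--Jacobi equation \cite{Baz}, and it is integrable in the Kerr geometry \cite{CHKK}. We use this idea below. Caustics of Kerr light cones have been mapped numerically and in various approximations \cite{RB,Bozza}. They do not by themselves give caustics of a string. A wavefront focuses when some transverse direction collapses, whereas a string focuses only if that direction is its own tangent. This imposes two conditions on a two-dimensional world-sheet, and without a reflection symmetry it is not evident that they are ever met.

Our purpose is to remove the weak field restriction of \cite{DFT} and to find when caustics must form. Section \ref{s2} fixes the notation. Section \ref{s3} solves (\ref{opt}) for a string of any shape, see (\ref{H})--(\ref{xi}), and gives the exact outgoing optical data (\ref{out}). Section \ref{s4} proves the three statements on caustics announced in the abstract. They rest on inequality (\ref{ineq}), which holds for every scattered ray. Recoil and spin transfer are the subject of Sec. \ref{s5}, and Sec. \ref{s6} discusses the scope of the results. We set $G=1$.

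\section{Null strings in Kerr spacetime}\label{s2}

\subsection{Optical data}

Let $x^\mu(\lambda,\tau)$ be the world-sheet, $l=\partial_\lambda x$, $\eta=\partial_\tau x$, with $\nabla_l l=0$ and $(l\cdot l)=(l\cdot\eta)=0$. Choose orthonormal vectors $E_1,E_2$ which are orthogonal to $l$ and parallel along the rays up to multiples of $l$. Put $\xi=(\eta\cdot E_1)+i(\eta\cdot E_2)$. By definition, $\theta$ and $\kappa$ are the components of $\nabla_\eta l/|\eta|$ along $\eta$ and along the transverse direction orthogonal to it. Since $\nabla_\eta l=\nabla_l\eta$,
\begin{equation}\label{Zmu}
Z=\partial_\lambda\ln\xi~,\qquad \mu=\bar\mu(\tau)/|\xi|~,
\end{equation}
where $\bar\mu$ is the conserved density of \cite{DFT}. Caustics are the zeros of $\xi$. Adding a multiple of $l$ to $\eta$ does not change $\xi$.

\subsection{Trajectories}

We use Boyer--Lindquist coordinates $t,r,\vartheta,\varphi$, assume $0\le a=J/M\le M$, and write
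\[
y=\cos\vartheta~,\quad \zeta=r+iay~,\quad \Sigma=|\zeta|^2~,\quad \Delta=r^2-2Mr+a^2~.
\]
A ray has energy $E$, axial momentum $L$ and Carter constant $k^2$, with $k>0$. A prime denotes $d/d\sigma$, where $d\lambda=\Sigma\,d\sigma$, and a dot denotes $\partial_\tau$. The equations of motion are \cite{Carter}
\begin{equation}\label{geo}
r'^2=R\equiv P^2-k^2\Delta~,\qquad y'^2=Y\equiv k^2(1-y^2)-X^2~,
\end{equation}
\begin{equation}\label{geo2}
\varphi'=\frac{aP}{\Delta}-\frac{X}{1-y^2}~,\qquad t'=\frac{(r^2+a^2)P}{\Delta}-aX~,
\end{equation}
with $P=E(r^2+a^2)-aL$ and $X=aE(1-y^2)-L$. Their solution in elliptic functions can be found in \cite{GL}. We set $E=1$ on the string.

Rays leave $\mathcal I^-$ at $\sigma=0$, $\vartheta=\vartheta_0$. A ray is {\it scattered} if it turns at a simple root $r_0$ of $R$ outside the horizon $r_+$. It then reaches $\mathcal I^+$ at $\sigma=T\equiv2\int_{r_0}^\infty dr/\sqrt R$. All other rays are called {\it captured}.

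Rays with a given initial direction are labeled by a point $w=(\alpha,\beta)$ of the Euclidean impact plane, where $L=\alpha\sin\vartheta_0$ and $\vartheta'(0)=\beta$. The captured rays fill the {\it shadow}. Introduce elliptic coordinates $B,\psi$ by
\[
\alpha=B\cos\psi~,\qquad \beta=\sqrt{B^2-a^2\sin^2\vartheta_0}\,\sin\psi~,
\]
and let $\nu=\sin\vartheta_0\cos\psi$. Then $L=B\nu$, $k=B-a\nu$, and substitution in (\ref{geo}) gives
\begin{equation}\label{RY}
R=(r^2-b^2)(r^2+c^2)+\varepsilon r~,\qquad Y=(y_m^2-y^2)(b^2+a^2y^2)~,
\end{equation}
\[
b^2=B^2-a^2~,\quad y_m^2=1-\nu^2~,\quad c=ay_m~,\quad \varepsilon=2Mk^2~.
\]
For a scattered ray, $R(r_0)=0$ implies $b>r_0$. The shadow therefore contains the segment between the foci, and $B,\psi$ are regular coordinates outside the shadow.

We call a scattered ray {\it generic} if $y'\ne0$ both at $\sigma=0$ and at $r=r_0$. Such rays are dense among the scattered rays when $\vartheta_0$ and $w$ are varied.

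\section{Exact solution of the optical equations}\label{s3}

\subsection{Parallel frame}

In the orthonormal frame
\[
e_0=\frac{(r^2+a^2)\partial_t+a\partial_\varphi}{\sqrt{\Delta\Sigma}}~,\quad
e_1=\sqrt{\frac\Delta\Sigma}\,\partial_r~,\quad
e_2=\frac{\partial_\vartheta}{\sqrt\Sigma}~,\quad
e_3=\frac{a\sin^2\vartheta\,\partial_t+\partial_\varphi}{\sqrt\Sigma\sin\vartheta}
\]
the velocity is
\begin{equation}\label{l}
l=\frac{k}{\sqrt\Sigma}\left(\cosh\phi_1\,e_0+\sinh\phi_1\,e_1+\cos\phi_2\,e_2+\sin\phi_2\,e_3\right),
\end{equation}
\[
\cosh\phi_1=\frac{P}{k\sqrt\Delta}~,\quad \sinh\phi_1=\frac{r'}{k\sqrt\Delta}~,\quad
\cos\phi_2=\frac{\vartheta'}{k}~,\quad \sin\phi_2=-\frac{X}{k\sin\vartheta}~.
\]
The vectors $s_1=\sinh\phi_1\,e_0+\cosh\phi_1\,e_1$ and $s_2=-\sin\phi_2\,e_2+\cos\phi_2\,e_3$ are orthonormal and orthogonal to $l$.

The 2-form $\mathcal K=r\,e^0\wedge e^1+ay\,e^2\wedge e^3$ obeys $\nabla_\mu\mathcal K_{\nu\rho}=g_{\mu\nu}V_\rho-g_{\mu\rho}V_\nu$ with a Killing vector $V$ \cite{FKK}. Its contraction with $l$, equal to $k(rs_1+ays_2)/\sqrt\Sigma$, is therefore parallel up to multiples of $l$. This is the frame construction of \cite{WP,Marck}. We take $E_1=(rs_1+ays_2)/\sqrt\Sigma$ and $E_2=(rs_2-ays_1)/\sqrt\Sigma$, so that
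\begin{equation}\label{xieta}
\xi=\frac{\sqrt\Sigma}{\zeta}\,(\eta_1+i\eta_2)~,\qquad \eta_j=(\eta\cdot s_j)~.
\end{equation}
In this frame the deviation equation takes the known form \cite{Marck,Dolan}
\begin{equation}\label{jac}
\partial_\lambda^2\xi=\Psi\,\bar\xi~,\qquad \Psi=3Mk^2/\zeta^5~.
\end{equation}
It is equivalent to the first equation (\ref{opt}) with $\Psi_0=-\Psi\bar\xi/\xi$.

\subsection{Integration}

Away from turning points, the momentum of the rays with given constants $E,L,k$ is the closed null 1-form
\[
\varpi=-E\,dt+L\,d\varphi\pm\frac{\sqrt R}{\Delta}\,dr\pm\frac{\sqrt Y}{1-y^2}\,dy~.
\]
For $v=(v^1,v^2)\in\mathbb R^2$ define $\omega_v=(v^1\partial_E+v^2\partial_L)\varpi$ and
\[
P_v=v^1(r^2+a^2)-av^2~,\qquad X_v=av^1(1-y^2)-v^2~.
\]
Varying $\phi_1,\phi_2$ in (\ref{l}) at a fixed point and fixed $k$, we get
\begin{equation}\label{om}
\omega_v=\frac{k}{\sqrt\Sigma}\left(\frac{P_v}{r'}\,s_1+\frac{X_v}{y'}\,s_2\right).
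\end{equation}
Let $\delta$ be the $\tau$-derivative which acts only on the constants $L(\tau)$, $k(\tau)$. Since $\varpi$ is homogeneous of degree one in $E,L,k$,
\begin{equation}\label{f}
\delta\varpi=\omega_f+\frac{\dot k}{k}\,\varpi~,\qquad
f=\Bigl(-\frac{\dot k}{k}\,,\ \dot L-L\frac{\dot k}{k}\Bigr)~.
\end{equation}

Consider the projections $u_v=(\omega_v\cdot\eta)\equiv v^1u_1+v^2u_2$. Locally $\omega_v=d\mathcal S_v$, and $\mathcal S_v$ is constant on each ray because $(\omega_v\cdot l)=0$. Its total $\tau$-derivative $u_v+\delta\mathcal S_v$ is then constant on the ray as well. Using $\delta(\omega_v\cdot\varpi)=0$, we obtain
\[
u_v'=-\Sigma\,(\delta\omega_v\cdot\varpi)=\Sigma\,(\omega_v\cdot\delta\varpi)=\Sigma\,(\omega_v\cdot\omega_f)~.
\]
With (\ref{om}) this integrates to
\begin{equation}\label{H}
u_v=u_v(0)+k^2H(v,f)~,\qquad
H(v,f)=\fp_0^\sigma\left(\frac{P_vP_f}{R}+\frac{X_vX_f}{Y}\right)d\sigma~.
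\end{equation}
The symmetric $2\times2$ matrix $H$ is a sum of elliptic integrals in $r$ and in $y$. The finite part prescription is forced. The functions $\eta_j$ are analytic in $\sigma$, so by (\ref{om}) $u_v$ is meromorphic, with at most simple poles at the turning points. The integrand thus has no residues, and $H$ is its meromorphic primitive.

To recover $\eta$, note that at a given point $v=(1,a(1-y^2))$ has $P_v=\Sigma$, $X_v=0$, while $v=(a,r^2+a^2)$ has $P_v=0$, $X_v=-\Sigma$. Hence
\begin{equation}\label{eta}
\eta_1=\frac{r'\,[u_1+a(1-y^2)u_2]}{k\sqrt\Sigma}~,\qquad
\eta_2=-\frac{y'\,[au_1+(r^2+a^2)u_2]}{k\sqrt\Sigma}~,
\end{equation}
\begin{equation}\label{xi}
\boxed{\ \xi=\frac{r'\,[u_1+a(1-y^2)u_2]-iy'\,[au_1+(r^2+a^2)u_2]}{k\,(r+iay)}\ }
\end{equation}
Equations (\ref{Zmu}), (\ref{f}), (\ref{H}), (\ref{xi}) give $Z$ and $\mu$ to all orders in $M$ and $a$. If $y'(0)=0$, the lower limit in (\ref{H}) should be moved to a regular point. Rays with $y'\equiv0$ are obtained as limits.

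As a check, take $f=0$, $u_1=1$, $u_2=0$. Then $k\xi=\bar\zeta'/\zeta$, and (\ref{RY}) gives $k\,\partial_\lambda\xi=1-Mk^2/\zeta^3$. One more derivative reproduces (\ref{jac}).

\subsection{Incoming and outgoing data}

At $\mathcal I^-$ one has $r\simeq-\lambda$, $r'\simeq-r^2$, and (\ref{om}) fixes the integration constants:
\begin{equation}\label{in}
u_v(0)=k\left[v^1\,\Re\,\partial_\lambda\xi-\frac{X_v}{y'}\,\Im\,\partial_\lambda\xi\right]_{\sigma=0}.
\end{equation}
Here $\partial_\lambda\xi$ represents the $\tau$-derivative of the initial velocity.

At $\mathcal I^+$ one has $r'=r^2+O(1)$ and $T-\sigma=1/r+O(r^{-3})$, and the origin of $\lambda$ can be chosen so that $\lambda=r+O(1/r)$. The numerator in (\ref{xi}) is $r^2\Xi+O(1)$, where
\[
\Xi(\sigma)=u_1+\left[a(1-y^2)-iy'\right]u_2~.
\]
If $\Xi(T)\neq0$, it follows that
\begin{equation}\label{out}
Z=\frac1\lambda+\frac{z_{\rm out}}{\lambda^2}+O(\lambda^{-3})~,\qquad
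z_{\rm out}=\left[\frac{\Xi'}{\Xi}+iay\right]_{\sigma=T},\qquad
\mu\simeq\frac{\bar\mu\,k}{|\Xi(T)|\,\lambda}~.
\end{equation}
This is the exact counterpart of the first-order relation of \cite{DFT}. Both $\xi$ and $\lambda$ have simple poles at $\sigma=T$, so the full series for $Z$ in $1/\lambda$ converges at large $\lambda$, and (\ref{xi}) generates all its terms.

\section{Caustics of scattered strings}\label{s4}

\subsection{Statement of the results}

Following \cite{DFT}, we call an incoming string {\it frozen} if all its points have the same initial velocity. Such a string lies in a plane wavefront and is given by a smooth curve $w(\tau)$ in the impact plane. We take $|\dot w|=1$. An infinite string has {\it straight ends} if $|w|\to\infty$ and $\dot w\mp w/|w|\to0$ as $\tau\to\pm\infty$.

For $a<M$, a ray at the edge of the shadow tends to a spherical photon orbit $r=r_c$, where $R=R_r=0$, $R_{rr}>0$ and $P>0$. The Lyapunov exponent of this orbit is \cite{GL}
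\begin{equation}\label{gamma}
\gamma=T_\vartheta\sqrt{R_{rr}(r_c)/2}~,
\end{equation}
where $T_\vartheta$ is the $\sigma$-interval between successive turning points of $y$, see (\ref{Tth}).

We prove the following for any direction of incidence.

\medskip\noindent
{\bf (A)} {\it Let $0\le a\le M$. A frozen string with straight ends, no point of which is captured, has at least one caustic.}

\medskip\noindent
{\bf (B)} {\it Let $0\le a\le M$. A frozen loop without self-intersections, which neither meets nor surrounds the shadow, has at least two caustics.}

\medskip\noindent
{\bf (C)} {\it Let $0\le a<M$. Consider a smooth family of frozen strings which pass at distance $d$ from the shadow and at $d=0$ touch its edge at one point, with quadratic contact. The number of caustics obeys}
\begin{equation}\label{count}
N\ \ge\ \gamma^{-1}\ln(M/d)-C
\end{equation}
{\it for small $d>0$. Here $\gamma$ refers to the point of contact and $C$ does not depend on $d$.}

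\subsection{An inequality for scattered rays}\label{ss-ineq}

Let $w_B=\partial w/\partial B$, the tangent to the hyperbolas $\psi={\rm const}$. For $\dot w=w_B$, (\ref{f}) gives $f=-v_*/k$ with
\[
v_*=(1,a\nu^2)~,\qquad P_{v_*}=r^2+c^2~,\qquad X_{v_*}=a(y_m^2-y^2)~.
\]
This direction is special because $X_{v_*}$ cancels the zeros of $Y$. Define
\begin{equation}\label{h}
h(\sigma)=H(v_*,v_*)=\fp_0^\sigma\left[\frac{(r^2+c^2)^2}{R}+\frac{a^2(y_m^2-y^2)}{b^2+a^2y^2}\right]d\sigma~.
\end{equation}
We claim that on every scattered ray
\begin{equation}\label{ineq}
h(T)<0~.
\end{equation}

{\it Location of the roots.} We have $R(r_+)=P^2\ge0$, and $R<0$ just below $r_0$, so $R$ has a root in $[r_+,r_0)$. The four roots have zero sum and product $-b^2c^2\le0$. Hence all are real, one is negative, and the other three, $x_1,x_2,x_3$, lie in $[0,r_0]$. With $Q=\sum_{i<j}x_ix_j$,
\[
b^2-c^2=\sum_i x_i^2+Q\ge2Q~,\qquad
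b^2c^2=x_1x_2x_3\sum_i x_i\le\min\left(r_0^2Q,\ Q^2/3\right).
\]
Therefore
\begin{equation}\label{cb}
c^2\le r_0^2/2~,\qquad c^2\le b^2/12~.
\end{equation}
The roots $\rho_i$ of $R_r$ are real, smaller than $r_0$, and have zero sum. They are not all equal, since $R_r(0)=\varepsilon\neq0$. The inequality between arithmetic and harmonic means gives
\begin{equation}\label{three}
\frac{rR_{rr}}{R_r}=\sum_{i=1}^3\frac{r}{r-\rho_i}>3~,\qquad r\ge r_0~.
\end{equation}

{\it Radial term.} By (\ref{RY}),
\[
(r^2+c^2)^2+R=\tfrac12\,\Phi R_r~,\qquad
\Phi=\frac{r^2+c^2}{r}+\varepsilon\,\frac{r^2-c^2}{rR_r}~.
\]
Also $(\Phi/r')'=\Phi_r-\Phi R_r/(2R)$, and $\Phi/r'$ vanishes at both ends of the ray. The radial part of $h(T)$ is thus the ordinary integral of $\Phi_r-1$. With $U=1/r$ and $q=c^2/r^2$,
\begin{equation}\label{rad}
\Phi_r-1=-c^2U^2+\frac{\varepsilon}{R_r}\left[1+q-(1-q)\frac{rR_{rr}}{R_r}\right]<-c^2U^2~,
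\end{equation}
because the bracket is smaller than $4q-2\le0$ by (\ref{cb}), (\ref{three}). For $c=0$ this proves (\ref{ineq}).

{\it Angular term.} Write $y=y_m\sin\Theta$, so that $\Theta'=\sqrt{b^2+c^2\sin^2\Theta}$, and put $W=\cos\Theta/\Theta'$. The second integrand in (\ref{h}) is $c^2W^2$. Differentiation gives $W'=-(b^2+c^2)\sin\Theta/\Theta'^2$, whence
\[
W'^2=F_0(W)\equiv(1-b^2W^2)(1+c^2W^2)~,\qquad U'^2=F(U)\equiv F_0(U)+\varepsilon U^3~.
\]
So $W$ obeys the equation which $1/r$ would obey at $M=0$. The period of $W^2$ is
\begin{equation}\label{Tth}
T_\vartheta=2\int_0^{1/b}\frac{dW}{\sqrt{F_0(W)}}~.
\end{equation}
Let $U_0=1/r_0>1/b$. Eliminating $\varepsilon$ with $F(U_0)=0$, we find for $0\le x\le1$
\[
F_0(x/b)-F(U_0x)=x^2(1-x)(b^2U_0^2-1)\left[1-xc^2U_0^2-(1+x)\frac{c^2}{b^2}\right]\ge0~,
\]
where (\ref{cb}) was used. Hence $T=2U_0\int_0^1dx/\sqrt{F(U_0x)}>T_\vartheta$. Since $W^2\le b^{-2}$ and $F\ge F_0$,
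\begin{align*}
\int_0^T(b^{-2}-W^2)\,d\sigma&\ \ge\ 2\int_0^{1/b}\frac{b^{-2}-x^2}{\sqrt{F_0(x)}}\,dx\\
&\ \ge\ 2\int_0^{1/b}\frac{b^{-2}-x^2}{\sqrt{F(x)}}\,dx\ \ge\ \int_0^T(b^{-2}-U^2)\,d\sigma~.
\end{align*}
Thus $\int_0^TW^2d\sigma\le\int_0^TU^2d\sigma$. Together with (\ref{rad}) this proves (\ref{ineq}).

The function $h$ starts from zero and increases on both sides of its only pole, which is at $r=r_0$. It is positive on the ingoing branch and, by (\ref{ineq}), negative on the outgoing one. At the pole, $r'h=-(r_0^2+c^2)^2/r''$. Therefore
\begin{equation}\label{sign}
r'h<0~,\qquad 0<\sigma<T~.
\end{equation}

\subsection{Focal points}\label{ss-foc}

For a frozen string, (\ref{in}) gives $u_v(0)=0$ on generic rays. The limit of (\ref{xi}) at $\mathcal I^-$ is then $\xi_{\rm in}=\dot k+ik\dot\phi_2$. This is the vector $\dot w$ in the polar coordinates $\beta=k\cos\phi_2$, $\alpha-a\sin\vartheta_0=k\sin\phi_2$. On any scattered ray
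\begin{equation}\label{volt}
\xi(\lambda)=\xi_{\rm in}+\int_{-\infty}^\lambda(\lambda-\tilde\lambda)\,\Psi\,\bar\xi\,d\tilde\lambda~.
\end{equation}
This defines a real linear map $\mathcal A:\dot w\mapsto\xi$. We orient the plane so that $\det\mathcal A\to1$ at $\mathcal I^-$. Because $\Psi=O(|\lambda|^{-5})$, this limit is locally uniform, and $\mathcal A$, $\partial_\lambda\mathcal A$ are continuous in $\vartheta_0,w,\lambda$. Zeros of $\det\mathcal A$ will be called {\it focal points}. They belong to the wavefront. Caustics of the string are the points where $\mathcal A\dot w=0$.

{\it A criterion for caustics.} Equations (\ref{om}), (\ref{H}) with $v=v_*$ read
\begin{equation}\label{N}
(r^2+c^2)\,\eta_1+\frac{a\,r'y'}{b^2+a^2y^2}\,\eta_2=\frac{\sqrt\Sigma}{k}\,r'u_*~,
\end{equation}
\begin{equation}\label{ustar}
u_*=k^2\,\fp_0^\sigma\left[\frac{(r^2+c^2)P_f}{R}+\frac{aX_f}{b^2+a^2y^2}\right]d\sigma~.
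\end{equation}
Nothing here is singular at $y'=0$, so by continuity these relations hold on all scattered rays. For $\dot w=w_B$ we have $u_*=-kh$, and (\ref{sign}) shows that the left side of (\ref{N}) is positive. Hence $\mathcal Aw_B$ never vanishes, and $\mathcal A$ has rank one at each focal point. There
\begin{equation}\label{G}
\mathcal A\dot w=\mathcal G\,\mathcal Aw_B~,\qquad \mathcal G(\sigma,\tau)\equiv-\frac{u_*}{kh}~.
\end{equation}
By (\ref{ineq}), (\ref{sign}), the function $\mathcal G$ is continuous for $0<\sigma\le T(\tau)$, the end point included. {\it A focal point is a caustic of the string if and only if $\mathcal G=0$.}

{\it Focal points are simple zeros.} Let $\mathcal Aw_0=0$ with $w_0\ne0$. Then $\partial_\lambda\mathcal Aw_0\neq0$. The Wronskian of $\mathcal Aw_0$ and $\mathcal Aw_B$ is conserved and vanishes at $\mathcal I^-$, so $\partial_\lambda\mathcal Aw_0$ is orthogonal to $\mathcal Aw_B$. This gives $\partial_\lambda\det\mathcal A\ne0$. Consequently the $n$-th focal point $\sigma_n$ exists on an open set of scattered rays, depends continuously on the ray, and can disappear only through $\sigma_n\to T$.

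{\it Every scattered ray has a focal point.} The wavefront is twist-free, so by Sachs' equations $\sqrt{\det\mathcal A}$ is concave in $\lambda$ while it is positive. Its initial slope is zero. It is not constant, since $\Psi\neq0$ produces shear. It therefore vanishes at finite $\lambda$.

{\it Number of focal points.} On a generic ray, (\ref{H}) and (\ref{eta}) give
\[
\det\mathcal A={\rm const}\cdot r'y'\det H={\rm const}\cdot(r'h)\,y'\Lambda~,\qquad
\Lambda=H(e,e)-\frac{H(v_*,e)^2}{h}~,
\]
where $e=(0,1)$. This relation and (\ref{sign}) show that $\Lambda$ is regular at $r=r_0$. The matrix $H'$ is positive definite, and $\Lambda'=H'(v,v)$ with $v=e-v_*H(v_*,e)/h$. So $\Lambda$ increases from $\Lambda(0)=0$. At each turning point of $y$ it has a simple pole, with $y'\Lambda\to-1/y''$.

There is therefore no focal point before the first polar turning point, exactly one between any two successive turning points, and at most one after the last. The same pattern was seen numerically in \cite{Bozza}, and it resembles the behavior of conjugate points on ellipsoids \cite{IK}. The number $N_f$ of focal points on a generic ray differs from $T/T_\vartheta$ by at most $2$. When a non-generic ray is approached, at most two focal points can escape to $\sigma=T$, because three successive ones span more than $T_\vartheta$. On all scattered rays, then,
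\begin{equation}\label{Nf}
|N_f-T/T_\vartheta|\le4~.
\end{equation}

\subsection{Infinite strings and loops}

If no point of the string is captured, $\mathcal G_1(\tau)=\mathcal G(\sigma_1(\tau),\tau)$ is continuous along the whole string. It suffices to show that it changes sign.

To prove (A), let $|w|\to\infty$. Then $r_0/k\to1$ and $R=r^2(r^2-r_0^2)(1+o(1))$ uniformly in $r\ge r_0$. With $\lambda=0$ at $r_0$, this gives $\zeta=\sqrt{\lambda^2+k^2}\,(1+o(1))$ uniformly in $\lambda$, and $\int\Psi\,d\lambda=4Mk^{-2}(1+o(1))$. Put $\lambda_+=\max(\lambda,0)$. In the norm $\sup|\xi|/(1+\lambda_+/k)$, the integral operator in (\ref{volt}) has norm $O(M/k)$. One iteration yields
\[
\xi=\xi_{\rm in}+\frac{4M\lambda_+}{k^2}\,\bar\xi_{\rm in}+o(1)
\]
uniformly for $\lambda\le k^2/M$. At the first focal point $4M\lambda/k^2\to1$, and so $\xi=2\dot k+o(1)$. For $\dot w=w_B$ one has $\dot k=1$. By (\ref{G}), $\mathcal G_1=\dot k+o(1)$, which tends to $\pm1$ as $\tau\to\pm\infty$. This proves (A).

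In case (B) the loop does not wind around the focal segment, so it is a simple closed curve in the $(B,\psi)$ plane. At the points where $\psi$ is largest and smallest, $\dot w$ is a multiple of $w_B$. The interior of the curve lies below the first point and above the second, so the two multiples have opposite signs. These multiples are the values of $\mathcal G_1$. Each of the two arcs between the points thus contains a zero of $\mathcal G_1$, which proves (B).

\subsection{Strings close to capture}

In this subsection $M=1$. Near the point of contact we factor
\[
R=\left[(r-r_m)^2-D\right]S(r)~,
\]
where $r_m$, $D$ and the quadratic polynomial $S$ depend smoothly on $w$, and $S>0$ for $r\ge r_m$. Scattered rays have $D>0$. From (\ref{geo}), (\ref{f}) we get $k^2\,\delta(R/k^2)=2PP_f$. At $r=r_m$ this becomes
\begin{equation}\label{PP}
2PP_f=-S\dot D+O(D)~.
\end{equation}
Since $P_f\ne0$ for $\dot w=w_B$, the gradient of $D$ does not vanish at the edge of the shadow. Shift $\tau$ so that $D$ is minimal at $\tau=0$. Quadratic contact then means that for $|\tau|\le\tau_0$ the ratios $D/(d+\tau^2)$ and $\dot D/\tau$ lie between positive constants. Here and below, the constants do not depend on $d$.

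We now evaluate (\ref{ustar}) at $\sigma=T$. First,
\begin{equation}\label{T}
T=S(r_m)^{-1/2}\ln(1/D)+O(1)~,
\end{equation}
so the angular term is $O(\ln D)$. In the radial term put $x=r-r_m$ and
\[
(r^2+c^2)P_f\,S^{-3/2}=g_0+xg_1(x)~,
\]
with constant $g_0$ and smooth $g_1$. The region $x>1$ contributes $O(1)$. The term with $g_1$ is $O(\ln D)$ after one integration by parts. Finally, $\fp_{\sqrt D}^1(x^2-D)^{-3/2}dx=-1/D+O(1)$. Adding the two branches of the ray and using (\ref{PP}), we find
\begin{equation}\label{uT}
u_*(T)=\left.\frac{k^2(r^2+c^2)}{P\sqrt S}\right|_{r_m}\frac{\dot D}{D}+O(\ln D)~.
\end{equation}
For $\sqrt d\le|\tau|\le\tau_0$ the first term is of order $1/\tau$ and the remainder is $O(\ln|\tau|)$. Fix $\tau_0$ so small that the first term dominates. Since $h(T)<0$,
\begin{equation}\label{sgn}
{\rm sign}\,\mathcal G(T,\tau)={\rm sign}\,\tau~,\qquad \sqrt d\le|\tau|\le\tau_0~.
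\end{equation}

By (\ref{Nf}), the rays $\tau=\pm\tau_0$ have at most $N_0$ focal points, with $N_0$ independent of $d$. For $|\tau|\le\sqrt d$, the quantities $S(r_m)$ and $T_\vartheta$ differ by $O(\sqrt d)$ from their values at the point of contact, where $S=R_{rr}/2$. By (\ref{gamma}), (\ref{Nf}), (\ref{T}), all these rays have at least $N_1=\gamma^{-1}\ln(1/d)-O(1)$ focal points.

Take an integer $n$ with $N_0<n\le N_1$. Let $(\tau_-,\tau_+)$ be the largest interval around $\tau=0$ on which $\sigma_n(\tau)$ exists. Then $\sqrt d\le\pm\tau_\pm\le\tau_0$, and $\sigma_n\to T$ at both ends. By (\ref{sgn}), the continuous function $\mathcal G(\sigma_n(\tau),\tau)$ has limits of opposite sign at $\tau_\pm$, so it has a zero. Different $n$ give different points of the world-sheet. This proves (C).

\subsection{Sharpness at zero spin}

For $a=0$ one has $k=b$, and $\Psi$ is real, so $\Re\,\xi$ and $\Im\,\xi$ decouple. By Sec. \ref{ss-foc}, $\Re\,\xi$ vanishes only on rays with $\dot b=0$. The part $\Im\,\xi$ comes from a rotation about the axis of incidence, and it vanishes when the ray crosses that axis.

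A straight string with impact parameter $\rho$ therefore has exactly $\lceil\chi(\rho)/\pi\rceil$ caustics, where $\chi$ is the deflection angle. This number is $1$ for distant strings. Near capture it is $\pi^{-1}\ln(M/d)+O(1)$ by (\ref{darwin}) below, and (\ref{gamma}) gives $\gamma=\pi$. A distant circular loop which does not surround the shadow has exactly two caustics. Thus the bounds (A), (B), (C) are all attained.

\section{Recoil and spin transfer}\label{s5}

\subsection{Departure from the holonomy values}

As in \cite{DFT}, we work to first order in the string energy and assign to the hole what the string loses. The hole gains the energy $\int\bar\mu\,d\tau$ of the captured part. Its gains in momentum and angular momentum are
\begin{equation}\label{bal}
\vec\Pi=\int\bar\mu\,(\vec l_{\rm in}-\vec l_{\rm out})\,d\tau~,\qquad
\delta\vec J=\int\bar\mu\,(\vec j_{\rm in}-\vec j_{\rm out})\,d\tau~.
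\end{equation}
Here $\vec l_{\rm out}$ points in the direction $\vartheta(T),\varphi(T)$ determined by (\ref{geo}), (\ref{geo2}). The vector $\vec j=\vartheta'\,\hat\varphi-(L/\sin\vartheta)\,\hat\vartheta$ is taken at $\sigma=0$ and $\sigma=T$. Outgoing terms are absent for captured rays.

Consider a straight string with unit tangent $\vec p$ and constant energy $\mu_0$ per unit length. For $a=0$ one has $b^2=\rho^2+\tau^2$. The components of the kick along the motion and toward the string combine into
\begin{equation}\label{Pi}
\Pi\equiv\Pi_\parallel-i\Pi_\perp=\mu_0\int\left[1-\cos\chi(b)-i\,\frac\rho b\,\sin\chi(b)\right]d\tau~,
\end{equation}
where the terms with $\chi$ are dropped for $b\le b_c=3\sqrt3M$. The familiar series $\chi=4M/b+15\pi M^2/(4b^2)+\dots$ gives
\begin{equation}\label{kick}
\Pi_\perp=4\pi\mu_0M\Bigl(1+\frac{15M}{8\rho}+\dots\Bigr)~,\qquad
\Pi_\parallel=\frac{8\pi\mu_0M^2}{\rho}+\dots~.
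\end{equation}

To first order in $J$, and exactly in $M$, the Hamiltonian of a ray acquires the term $2(\vec J\cdot\vec j)/[r^2(r-2M)]$. Hence $\vec j\,'=2\vec J\times\vec j/(r-2M)$. The part of $\vec j_{\rm in}$ which is odd in $\tau$ drops out of (\ref{bal}), and the spin turns about $\vec p$ by the angle
\begin{equation}\label{spin}
\Omega=2\mu_0\rho\int d\tau\int_0^T\frac{d\sigma}{r-2M}
=4\pi\mu_0\Bigl(1+\frac{5M}{2\rho}+\dots\Bigr)~,\qquad\rho>b_c~.
\end{equation}
We used the expansion $2/b^2+5\pi M/(2b^3)+\dots$ of the inner integral. The leading terms in (\ref{kick}), (\ref{spin}) are the holonomy values of \cite{DFT}. The relation $\Pi_\perp/M=\Omega$, which a single null rotation would impose, fails at the next order.

\subsection{Recoil at the capture threshold}

Let $\epsilon=\rho^2/b_c^2-1$, $x=\tau/b_c$ and $s=b^2/b_c^2-1=\epsilon+x^2$. For $s\to0^+$ the deflection angle is \cite{Darwin,IP}
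\begin{equation}\label{darwin}
\chi=-\ln s+\chi_0+O(s\ln s)~,\qquad \chi_0=\ln\left[432(7-4\sqrt3)\right]-\pi~,
\end{equation}
and the derivative of the remainder is $O(\ln s)$.

In the difference $\Pi(\epsilon)-\Pi(0)$, the region $|x|>x_0$ contributes $O(\epsilon)$ for any fixed $x_0>0$. For $|x|<x_0$ we make two replacements. First, $\rho/b$ is replaced by $1$. The omitted term is $O(x^2)\sin\chi$. It contributes $O(|\epsilon|^{3/2})$ for $x^2<2|\epsilon|$ and has a bounded $\epsilon$-derivative elsewhere. Second, $e^{i\chi}$ is replaced by $e^{i\chi_0}s^{-i}$. The omitted term, extended by zero to $s\le0$, is continuous. Its $\epsilon$-derivative is $O(\ln|s|)$, whose integral over $x$ is bounded uniformly in $\epsilon$. Each replacement thus costs $O(\epsilon)$, and so does extending the resulting integral to the whole line:
\[
\Pi(\epsilon)-\Pi(0)=-\mu_0b_c\,e^{i\chi_0}\int_{-\infty}^\infty\left[(\epsilon+x^2)_+^{-i}-|x|^{-2i}\right]dx+O(\epsilon)~.
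\]
The subscript $+$ means that the term is zero for $\epsilon+x^2\le0$. After rescaling $x$ by $\sqrt{|\epsilon|}$, the integral is an analytically continued beta function. With $\pm={\rm sign}\,\epsilon$,
\begin{equation}\label{crit}
\Pi(\epsilon)=\Pi(0)-\mu_0b_c\,e^{i\chi_0}\,C_\pm\,|\epsilon|^{\frac12-i}+O(\epsilon)~,
\end{equation}
\[
C_+=\frac{\sqrt\pi\,\Gamma(i-\frac12)}{\Gamma(i)}~,\qquad
C_-=\frac{\Gamma(1-i)\,\Gamma(i-\frac12)}{\sqrt\pi}=-\frac{i\,C_+}{\sinh\pi}~.
\]
The kick is continuous when the hole begins to cut the string, and from each side it approaches the threshold value along a logarithmic spiral. One turn of the spiral corresponds to a factor $e^{-2\pi}$ in $\epsilon$. For $\epsilon>0$ each turn adds two caustics to the string.

\section{Discussion}\label{s6}

Formula (\ref{xi}) solves the optical equations of a null string in the Kerr exterior with no restriction on the impact parameter or the shape of the string. It shows that the caustic found in \cite{DFT} is not a product of the symmetry of that example or of the weak field limit. A straight string cannot pass a Kerr black hole without being cut or focused, and the number of focusing events is unbounded near capture.

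The string was treated as a test object. Its self-gravity near a caustic and the radiation it emits lie outside this approximation. For $a\ne0$ we proved (\ref{count}) only as a lower bound, and the extremal hole is excluded from (C). The threshold law (\ref{crit}) was derived for $a=0$ only.

If caustics emit gravitational bursts, as suggested in \cite{DFT}, then (A) and (C) imply that every encounter of a straight string without capture gives a burst, and that a near-critical one gives a long series of them. The exact profile $\mu=\bar\mu/|\xi|$ supplies the source for such a calculation.

\begin{thebibliography}{99}

\bibitem{Schild} A. Schild, Phys. Rev. D {\bf 16} (1977) 1722.

\bibitem{F17} D.V. Fursaev, Phys. Rev. D {\bf 96} (2017) 104005.

\bibitem{F21} D.V. Fursaev, {\it Optical equations for null strings}, arXiv:2104.04982.

\bibitem{DFT} E.A. Davydov, D.V. Fursaev and V.A. Tainov, {\it Null cosmic strings: scattering by black holes, optics and spacetime content}, arXiv:2203.02673.

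\bibitem{FDPT} D.V. Fursaev, E.A. Davydov, I.G. Pirozhenko and V.A. Tainov, {\it Gravitational waves generated by null cosmic strings}, arXiv:2311.01863.

\bibitem{Kar} S. Kar, Phys. Rev. D {\bf 53} (1996) 6842; M.P. Dabrowski and A.L. Larsen, Phys. Rev. D {\bf 55} (1997) 6409.

\bibitem{PP} P.I. Porfyriadis and D. Papadopoulos, {\it Null strings in Kerr spacetime}, arXiv:hep-th/9707183.

\bibitem{SF} M. Snajdr and V. Frolov, {\it Capture and critical scattering of a long cosmic string by a rotating black hole}, arXiv:gr-qc/0211018.

\bibitem{Baz} S.L. Ba\.za\'nski, J. Math. Phys. {\bf 30} (1989) 1018.

\bibitem{CHKK} M. Cariglia, T. Houri, P. Krtou\v s and D. Kubiz\v n\'ak, {\it On integrability of the geodesic deviation equation}, arXiv:1805.07677.

\bibitem{RB} K.P. Rauch and R.D. Blandford, Astrophys. J. {\bf 421} (1994) 46.

\bibitem{Bozza} V. Bozza, {\it Optical caustics of Kerr spacetime: the full structure}, arXiv:0806.4102.

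\bibitem{Carter} B. Carter, Phys. Rev. {\bf 174} (1968) 1559.

\bibitem{GL} S.E. Gralla and A. Lupsasca, Phys. Rev. D {\bf 101} (2020) 044031 and 044032.

\bibitem{FKK} V.P. Frolov, P. Krtou\v s and D. Kubiz\v n\'ak, Living Rev. Relativ. {\bf 20} (2017) 6.

\bibitem{WP} M. Walker and R. Penrose, Commun. Math. Phys. {\bf 18} (1970) 265.

\bibitem{Marck} J.-A. Marck, Phys. Lett. A {\bf 97} (1983) 140.

\bibitem{Dolan} S.R. Dolan, Int. J. Mod. Phys. D {\bf 27} (2018) 1843010; J.O. Shipley, {\it Strong-field gravitational lensing by black holes}, arXiv:1909.04691, Ch. 7.

\bibitem{IK} J. Itoh and K. Kiyohara, Manuscripta Math. {\bf 114} (2004) 247.

\bibitem{Darwin} C. Darwin, Proc. R. Soc. Lond. A {\bf 249} (1959) 180.

\bibitem{IP} S.V. Iyer and A.O. Petters, {\it Light's bending angle due to black holes: from the photon sphere to infinity}, arXiv:gr-qc/0611086.

\end{thebibliography}

\end{document}
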